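\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wM}{\widetilde M}
\newcommand{\fs}{\mathcal F^{s}}
\newcommand{\fu}{\mathcal F^{u}}
\newcommand{\fss}{\mathcal F^{ss}}
\newcommand{\fuu}{\mathcal F^{uu}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\inte}{int}

\title{A short proof of the dichotomy\\ for fiberwise Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barthelm\'e, Bonatti, Gogolev and Rodriguez Hertz proved that a fiberwise Anosov flow on an affine torus bundle over a $3$-dimensional Anosov flow is a suspension or has stable and unstable dimensions $s=u\ge3$. Their proof rests on the Barbot--Fenley structure theory of Anosov flows on $3$-manifolds. We give a proof in which that theory is replaced by one recurrence lemma, the intermediate value theorem and H\"older's argument for ordered groups.

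\medskip\noindent\textbf{Keywords:} Anosov flow, fiberwise Anosov flow, global section, free homotopy, ordered group.
\end{abstract}

\section{Introduction}

Anosov flows are plentiful in dimension three and hard to find in higher dimensions. It is therefore tempting to lift a $3$-dimensional example to a torus bundle, with hyperbolic dynamics along the fibers. Tomter~\cite{To} did this over certain geodesic flows, and Franks and Williams~\cite{FW} proposed doing it over their non-transitive flow. Barthelm\'e, Bonatti, Gogolev and Rodriguez Hertz found a strong restriction on all such constructions. (Definitions are recalled in Section~\ref{sec_def}.)

\begin{theo}[{\cite[Theorem 1.2]{BBGR}}]\label{thm_main}
Let $\varphi^t$ be an Anosov flow on a closed $3$-manifold $M$, and let $\Phi^t$ be a fiberwise Anosov flow over $\varphi^t$ on an affine torus bundle $\TT^d\to E\to M$. Then $\Phi^t$ is an Anosov flow on $E$, and at least one of the following holds:
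\begin{enumerate}
\item $\varphi^t$ is orbit equivalent to the suspension of a hyperbolic automorphism of $\TT^2$, and $\Phi^t$ is a suspension of an Anosov diffeomorphism;
\item the stable and unstable dimensions of $\Phi^t$ satisfy $s=u\ge 3$.
\end{enumerate}
\end{theo}

The purpose of this note is to give a simpler proof. As in~\cite{BBGR}, the theorem splits into a statement about the fibers and a statement about the base. We allow a periodic orbit to be traversed several times, and write $-b$ for the orbit $b$ traversed backwards.

\begin{theo}[{\cite[Theorem 1.3]{BBGR}}]\label{thm_fiber}
Let $\Phi^t$ be a fiberwise Anosov flow over an Anosov flow $\varphi^t$ on a closed manifold of any dimension. If $\varphi^t$ has periodic orbits $a$, $b$ with $a$ freely homotopic to $-b$, then the fiberwise stable and unstable bundles satisfy $\dim V^s=\dim V^u\ge2$.
\end{theo}

\begin{theo}[Barbot, Fenley]\label{thm_base}
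An Anosov flow on a closed $3$-manifold has a global section, or has periodic orbits $a$, $b$ with $a$ freely homotopic to $-b$.
\end{theo}

Theorem~\ref{thm_fiber} is the easy half, and for it we condense the argument of~\cite{BBGR}. The difficulty lies in Theorem~\ref{thm_base}. In~\cite{BBGR} it is deduced from the theory of the orbit plane, using the classification of $\RR$-covered flows into product and skew ones~\cite{Ba,Fe1}, the theorem of Solodov and Barbot that product flows are suspensions~\cite{Ba}, Fenley's structure theorem for branching leaves~\cite{Fe2}, and an analysis of lozenges. Later work offers a more direct route. Fenley~\cite[Theorem B]{Fe3} showed, by a limiting argument and shadowing, that a perfect fit forces a free homotopy between periodic orbits; see also Barthelm\'e and Mann~\cite[Section 4.3]{BM}, where perfect fits are shown to produce lozenges. One must then still treat the product case, usually by conjugating the action of $\pi_1(M)$ to an affine action~\cite{Ba,BFM}.

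Our contribution is a proof of Theorem~\ref{thm_base} from scratch. Suppose that there is no pair $a$, $b$. Then a non-trivial orientation-preserving deck transformation fixes at most one of the stable leaves which cross a given unstable leaf. A recurrence lemma and the intermediate value theorem show that every stable leaf crosses every unstable leaf. The group can then be ordered, and the order gives a closed $1$-form which is positive on the flow. We need no orbit plane, lozenges, classification of leaf spaces, closing or shadowing lemma, or affine conjugacy. Besides stable manifold theory, the only dynamical input is the classical fact that stable leaves separate the universal cover. Theorem~\ref{thm_main} uses in addition rotation numbers and the classification of Anosov diffeomorphisms of tori and surfaces, as does the original proof.

Several ideas are borrowed. Obtaining a free homotopy from the recurrence of an orbit in one leaf of a perfect fit is Fenley's idea~\cite{Fe3}. The point here is that a return on the correct side (Lemma~\ref{lem_return}) already supplies the required deck transformation. The order at infinity comes from the standard proof of Solodov's theorem on groups acting on the line, and the homomorphism is built as in H\"older's theorem; see~\cite{Gh,Na}. The final passage to a section follows Schwartzman~\cite{Sc} and Tischler~\cite{Ti}.

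\begin{rema}
Further restrictions on the base flow were found by Paulet and Zhang~\cite{PZ}. Theorem~\ref{thm_main} is special to $3$-dimensional bases: Zhang~\cite{Zh} built fiberwise Anosov flows with $s\ne u$ over the $4$-dimensional non-suspension flows of Fenley, Mann and Potrie~\cite{FMP}. The surgery construction in the second part of~\cite{BBGR} is independent of the dichotomy and is not treated here.
\end{rema}

Section~\ref{sec_fiber} proves Theorem~\ref{thm_fiber} and reduces Theorem~\ref{thm_main} to Theorem~\ref{thm_base}, which is proved in Section~\ref{sec_base}.

\section{Fiberwise Anosov flows}\label{sec_fiber}

\subsection{Definitions and classical facts}\label{sec_def}

Manifolds are connected and flows are smooth. A \emph{global section} of a flow is a closed hypersurface which is transverse to the flow and meets every forward and every backward orbit. A flow with a global section is called a \emph{suspension} of its return map; the return time need not be constant. If the flow is Anosov then so is the return map, with the splitting obtained by intersecting the weak bundles with the tangent bundle of the section.

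An \emph{affine torus bundle} is a bundle $\pi\colon E\to M$ with fiber $\TT^d$, $d\ge1$, and structure group $SL(d,\ZZ)\ltimes\TT^d$.

\begin{defi}[\cite{BBGR}, cf.~\cite{FG}]
A flow $\Phi^t$ on $E$ is \emph{fiberwise Anosov} over $\varphi^t$ if $\pi\circ\Phi^t=\varphi^t\circ\pi$ and $\ker D\pi$ is a sum $V^s\oplus V^u$ of invariant subbundles such that, for some $C>0$ and $\lambda\in(0,1)$,
\[
\|D\Phi^t|_{V^s}\|\le C\lambda^t\quad\text{and}\quad\|D\Phi^{-t}|_{V^u}\|\le C\lambda^t\qquad\text{for all }t>0.
\]
The maps between fibers are not assumed to be affine.
\end{defi}

The following is standard.

\begin{prop}\label{prop_anosov}
If $\varphi^t$ is Anosov, with strong bundles $E^s_\varphi$ and $E^u_\varphi$, then $\Phi^t$ is Anosov, with $s=\dim V^s+\dim E^s_\varphi$ and $u=\dim V^u+\dim E^u_\varphi$.
\end{prop}

\begin{proof}
Let $G=(D\pi)^{-1}(E^s_\varphi)$. The bundle $G/V^u$ is an extension of $\pi^*E^s_\varphi$ by $V^s$, so it is exponentially contracted. Choose a continuous splitting $G=V^u\oplus Q$. For large $T$,
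\[
D\Phi^T|_G=\begin{pmatrix}P&B\\0&R\end{pmatrix},\qquad \|P^{-1}\|,\ \|R\|\le\tfrac12 .
\]
Hence $\sigma\mapsto P^{-1}(\sigma R-B)$ is a contraction of the space of continuous bundle maps $Q\to V^u$. The graph of its fixed point is $D\Phi^T$-invariant and exponentially contracted. It consists exactly of the vectors of $G$ with bounded forward orbit, so it is invariant under the whole flow. Its dimension is $\dim V^s+\dim E^s_\varphi$. Reversing time gives an expanded bundle of dimension $\dim V^u+\dim E^u_\varphi$. These two bundles and the flow direction are independent, because their growth rates differ, and their dimensions add up to $\dim E$.
\end{proof}

We quote three classical results.
\begin{itemize}
\item \emph{Franks--Manning} (\cite{Fr,Ma}; see \cite[Section 18.6]{KH}). If $f$ is an Anosov diffeomorphism of $\TT^d$, then its action $A$ on $H_1(\TT^d;\ZZ)$ is hyperbolic, and $f$ is conjugate to the automorphism $A$ by a homeomorphism homotopic to the identity.
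\item \emph{Franks--Newhouse} (\cite{Fr,Ne}). An Anosov diffeomorphism of a closed surface is topologically conjugate to a hyperbolic automorphism of $\TT^2$.
\item \emph{Poincar\'e--Kneser} (see \cite{HH} and \cite[Chapters 11 and 14]{KH}). An oriented foliation of $\TT^2$ without closed leaves has a closed transversal which meets every half-leaf. The rotation number of the return map is irrational and gives, in a basis of $\ZZ^2$ adapted to the transversal, the asymptotic slope of the lifted leaves. The rotation number of a circle homeomorphism depends continuously on the homeomorphism.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm_fiber}}

A free homotopy from $a$ to $-b$ drags a point of $a$ along a path ending on $b$. Trivialize $E$ over this path and call the fibers $\TT^d_r$, $r\in[0,1]$. Flowing around $a$ and $b$ gives Anosov diffeomorphisms of $\TT^d_0$ and $\TT^d_1$, each with splitting $V^s\oplus V^u$. Because of the homotopy, they act on homology by mutually inverse matrices $A$ and $A^{-1}$. By Franks--Manning they are conjugate to these automorphisms. Conjugacies preserve stable manifolds, so $\dim V^s$ is the stable dimension of both $A$ and $A^{-1}$. Hence $\dim V^s=\dim V^u=d/2$.

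Suppose that $d=2$. By the stable manifold theorem applied along the fibers, $V^u$ is tangent to a foliation $\cV_r$ of $\TT^2_r$ which varies continuously with $r$. The foliation $\cV_0$ is conjugate to a linear one, so all the $\cV_r$ are orientable. They have no closed leaves: the backward flow would make such a leaf arbitrarily short, which is impossible for a closed curve tangent to a continuous line field on the compact manifold $E$. Thus $\cV_r$ has an irrational asymptotic slope.

A closed transversal which meets every half-leaf keeps this property for nearby $r$, and its return map varies continuously. So the slope is continuous in $r$ and, being always irrational, constant. But the two conjugacies show that it is the slope of the expanding eigenline of $A$ for $r=0$, and of the contracting one for $r=1$. This contradiction proves that $d\ge4$. \qed

\subsection{Proof of Theorem~\ref{thm_main}}

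By Proposition~\ref{prop_anosov}, $\Phi^t$ is Anosov with $s=1+\dim V^s$ and $u=1+\dim V^u$. Apply Theorem~\ref{thm_base} to $\varphi^t$. If it gives a pair $a$, $b$, then $s=u\ge3$ by Theorem~\ref{thm_fiber}. Otherwise $\varphi^t$ has a global section $S$, and $\pi^{-1}(S)$ is a global section of $\Phi^t$. Both flows are then suspensions of Anosov diffeomorphisms. By Franks--Newhouse the return map to $S$ is conjugate to a hyperbolic automorphism of $\TT^2$, and the conjugacy extends to an orbit equivalence of the suspensions. \qed

\section{Proof of Theorem~\ref{thm_base}}\label{sec_base}

Throughout this section $\varphi^t$ is an Anosov flow on a closed $3$-manifold $M$, and we assume that \emph{there are no periodic orbits $a$, $b$ with $a$ freely homotopic to $-b$}. We will construct a global section.

\subsection{Lines of stable leaves}

We work in the universal cover $\wM$ and keep the notation $\varphi^t$ for the lifted flow. Let $\fs,\fu$ be its weak foliations and $\fss,\fuu$ its strong ones. Orient $\fss$ and $\fuu$, and let $\Gamma$ be the group of deck transformations which preserve both orientations. It is normal of index at most $4$ in $\pi_1(M)$, so $\wM/\Gamma$ is compact.

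We use one global fact, due to Verjovsky~\cite{Ve} (see also~\cite{BMq}):
\begin{quote}
\emph{each leaf of $\fs$ separates $\wM$ into a negative and a positive side, and a leaf of $\fuu$ can cross it only from the negative to the positive side.}
\end{quote}
This is a consequence of Haefliger's theorem. The stable foliation of $M$ has no one-sided holonomy, so $\fs$ has no closed transversal, and its leaves are therefore properly embedded hypersurfaces of a simply connected manifold.

Let $\cL$ be the set of leaves of $\fs$. For $x\in\wM$ put
\[
I(x)=\{\ell\in\cL:\ \ell\cap\fuu(x)\ne\varnothing\}.
\]
A leaf meets $\fuu(x)$ at most once, so $I(x)$ is an ordered copy of $\RR$. It depends only on $\fu(x)$, and each $g\in\Gamma$ gives an increasing homeomorphism $I(x)\to I(gx)$. By transversality, the set $\{x:\ell\in I(x)\}$ is open for each $\ell$.

\begin{lemm}\label{lem_lines}
\begin{enumerate}
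\item The set $I(x)\cap I(y)$ is an open interval, possibly empty, in each of the two lines, and the two orders agree on it.
\item Suppose that $x_n\to x$, $t_n\to+\infty$, $g_n\in\Gamma$ and $g_n\varphi^{-t_n}x_n\to w$. If $K\subset I(x)$ is a compact segment and $U\subset I(w)$ is an open interval containing $\fs(w)$, then $g_nK\subset U$ for large $n$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $\ell,\ell'\in I(x)$, we have $\ell<\ell'$ exactly when $\ell'$ lies on the positive side of $\ell$. The leaves strictly between them in $I(x)$ are exactly the leaves which separate them in $\wM$. Neither description involves $x$, so the intersection is an interval on which the orders agree. It is open, by holonomy along a path in a common leaf.

For the second part, the two end leaves of $K$ meet $\fuu(x_n)$ at bounded leafwise distance from $x_n$ when $n$ is large. The images of these intersection points under $g_n\varphi^{-t_n}$ converge to $w$. So both ends of $g_nK$ eventually lie in $U$, and the first part applies.
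\end{proof}

In particular, a segment $[\ell,\ell']$ does not depend on the line in which it is taken, nor does it matter in which line we test whether a fixed leaf is attracting or repelling. The next lemma is the only place where the assumption on periodic orbits is used directly.

\begin{lemm}\label{lem_fixed}
A non-trivial $g\in\Gamma$ fixes at most one leaf in each line $I(y)$.
\end{lemm}

\begin{proof}
Suppose that $g$ fixes $\ell=\fs(x)$. Then $h=\varphi^{-T}g$ preserves $\fss(x)$ for some $T$. Here $T\ne0$, since otherwise $d(\varphi^tx,g\varphi^tx)\to0$ as $t\to+\infty$, contradicting the compactness of $M$. So a power of $h$ or of $h^{-1}$ contracts $\fss(x)$, and $h$ has a fixed point there. We may thus choose $x\in\ell$ with $gx=\varphi^Tx$. Now $g$ acts on $I(x)$ as $h$ acts on $\fuu(x)$. Hence $\ell$ is attracting if $T>0$ and repelling if $T<0$. In either case it is an isolated fixed leaf.

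If $g$ fixes two leaves of $I(y)$, it preserves the segment between them. This segment contains two consecutive fixed leaves, one attracting and one repelling. We obtain $gx=\varphi^Tx$ and $g^{-1}x'=\varphi^{T'}x'$ with $T,T'>0$. These project to periodic orbits $a$, $b$ with $a$ freely homotopic to $-b$, contrary to our assumption.
\end{proof}

\subsection{Every stable leaf meets every unstable leaf}

The following lemma says that a backward orbit returns close to itself on a side prescribed in advance, unless it returns to its own unstable leaf.

\begin{lemm}\label{lem_return}
Let $[z,z')$ be a half-open arc in a leaf of $\fss$. There is $g\in\Gamma$ such that $g$ has an attracting fixed leaf in $I(z)$ and $\fu(gz)$ meets $[z,z')$.
\end{lemm}

\begin{proof}
Let $\Lambda$ be the set of limits of sequences $z_n=g_n\varphi^{-t_n}z$ with $g_n\in\Gamma$ and $t_n\to+\infty$. It is the preimage of the $\alpha$-limit set of $z$ in $\wM/\Gamma$, so it is non-empty, closed, and invariant under $\Gamma$ and the flow. It suffices to find such a sequence $z_n\to w$ with
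\begin{equation}\label{eq_goal}
\fs(w)\in I(z)\quad\text{and}\quad \fu(z_n)\cap[z,z')\ne\varnothing\ \text{ for large }n.
\end{equation}
Indeed, let $K\subset I(z)\cap I(w)$ be a compact segment with $\fs(w)$ in its interior. By Lemma~\ref{lem_lines}, $g_nK\subset\inte K$ for large $n$. So $g_n$ has a fixed leaf in $K$, which is unique by Lemma~\ref{lem_fixed} and therefore attracting. Since $\fu(g_nz)=\fu(z_n)$, we can take $g=g_n$.

Start with any sequence $z_n\to w\in\Lambda$ of the above form. If infinitely many $z_n$ lie in $\fu(w)$, keep only these terms, and translate them and $w$ by $g_1^{-1}$. Then $\fu(z_n)=\fu(w)=\fu(z)$, and \eqref{eq_goal} holds.

Otherwise, for large $n$, the local weak unstable leaf of $z_n$ meets the local strong stable leaf of $w$ at a point $y_n\ne w$, with $y_n\to w$. Choose $r_n>0$ so that $\varphi^{-r_n}y_n$ and $\varphi^{-r_n}w$ are at distance $1$ along $\fss$. After translating by elements of $\Gamma$ and passing to a subsequence, these pairs converge to two points at distance $1$ along a leaf of $\fss$. Both lie in $\Lambda$, because $w\in\Lambda$ and $d(\varphi^{-r_n}y_n,\varphi^{-r_n}z_n)\to0$. Call them $p$ and $q$, in such a way that the arcs from $p$ to $q$ and from $z$ to $z'$ have the same orientation.

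As $p\in\Lambda$, there are $h\in\Gamma$ and arbitrarily large $t$ with $h\varphi^{-t}z$ arbitrarily close to $p$. The image of the open arc $(z,z')$ under $h\varphi^{-t}$ is then long, starts near $p$ and runs towards $q$, so it crosses $\fu(q)$. Also $\fs(q)=\fs(p)\in I(hz)$. Now replace $w$ by $h^{-1}q\in\Lambda$. Then $\fs(w)\in I(z)$, and $\fu(w)$ crosses the open arc $(z,z')$. So does the unstable leaf of every point near $w$, and \eqref{eq_goal} holds for any sequence $z_n\to w$ as in the definition of $\Lambda$.
\end{proof}

\begin{prop}\label{prop_product}
For every $x\in\wM$ we have $I(x)=\cL$.
\end{prop}

\begin{proof}
It is enough to show that $I(x)$ is constant along the leaves of $\fss$. It is then locally constant by the local product structure, hence constant, and every leaf belongs to some $I(x)$.

Suppose not. Then, for some $m\in\cL$, the open set $\{y:m\in I(y)\}$ meets a leaf of $\fss$ in a non-empty proper subset. So this leaf contains an arc $[z,z')$ with $m\notin I(z)$ and $m\in I(y)$ for all $y\in(z,z')$. Reversing the orientation of $\fuu$ if necessary, assume that $m$ is on the positive side of $\fs(z)$. Let $\ell$ be the first leaf of the segment $[\fs(z),m]$ which is not in $I(z)$. By Lemma~\ref{lem_lines}, for every $y\in(z,z')$,
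\begin{equation}\label{eq_end}
\ell\in I(y),\ \text{ and $\ell$ is the upper endpoint of $I(y)\cap I(z)$ in $I(y)$.}
\end{equation}

Take $g$ from Lemma~\ref{lem_return}, with attracting fixed leaf $o\in I(z)$. Choose $y\in(z,z')$ so close to $z$ that $o\in I(y)$ and $\fu(gy)$ meets $(z,z')$. The second condition holds by openness if $\fu(gz)$ meets $(z,z')$. If instead $\fu(gz)=\fu(z)$, it holds because $g$ preserves the orientation of $\fss$.

By \eqref{eq_end} we have $o<\ell$ and $[o,\ell)\subset I(z)$. We also have $[o,\ell)\subset I(gz)$, since $I(gz)$ either equals $I(z)$ or contains both $o=go$ and $\ell$.

Now look at the line $I(gy)=gI(y)$. It contains $o$ and $g\ell>o$. It also contains $\ell$, by \eqref{eq_end} and the choice of $y$. Since $\ell\notin I(z)$, we have $g\ell\notin I(gz)$, so $g\ell\notin[o,\ell)$. Therefore
\[
g\ell\ge\ell .
\]
On the other hand, $g$ moves the leaves just above $o$ downwards. The intermediate value theorem, applied to $g\colon[o,\ell]\to I(gy)$, gives a second fixed leaf in $(o,\ell]$. This contradicts Lemma~\ref{lem_fixed}.
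\end{proof}

\subsection{Construction of the section}

We now know that $\cL$ is a line on which $\Gamma$ acts by increasing homeomorphisms, each non-trivial element having at most one fixed point. Say that a sequence $g_n\in\Gamma$ \emph{collapses} if it converges, uniformly on compact subsets of $\cL$, to a constant map.

\begin{lemm}\label{lem_holder}
There is a homomorphism $\tau\colon\Gamma\to\RR$ such that $\tau(g_n)\to-\infty$ for every collapsing sequence $g_n$.
\end{lemm}

\begin{proof}
Write $g\prec h$ if $g\ell<h\ell$ for all sufficiently large $\ell\in\cL$. The graphs of two distinct elements meet at most once, so this is a total order. It is invariant under left and right multiplication. Moreover, for any compact segment $K$,
\begin{equation}\label{eq_compare}
gK\subset\inte hK\quad\Longrightarrow\quad g\prec h,
\end{equation}
because the two graphs then cross over $K$, and $g$ is below $h$ at the upper end of $K$.

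Let $k$ be the inverse of an element given by Lemma~\ref{lem_return}. Its only fixed point is repelling, so $k\succ1$, and the images under $k^n$ of a segment around this point exhaust $\cL$. By \eqref{eq_compare}, any $g$ satisfies $g^{\pm1}\prec k^n$ for large $n$. Hence there is a unique integer $\nu(g)$ with $k^{\nu(g)}\preceq g\prec k^{\nu(g)+1}$. Multiplying these inequalities gives
\begin{equation}\label{eq_quasi}
\nu(g)+\nu(h)\le\nu(gh)\le\nu(g)+\nu(h)+1 .
\end{equation}
Thus $\tau(g)=\lim_{n\to\infty}\nu(g^n)/n$ exists. The function $\tau$ is non-decreasing, and $\tau(k)=1$.

If $gh\preceq hg$, then exchanging adjacent letters one pair at a time gives $g^nh^n\preceq(gh)^n\preceq h^ng^n$. If $hg\preceq gh$, the reverse inequalities hold. In both cases \eqref{eq_quasi} shows that $\nu((gh)^n)$ is within $1$ of $\nu(g^n)+\nu(h^n)$. So $\tau$ is a homomorphism.

Finally, let $g_n$ collapse to $\ell$. Given $j$, choose a compact segment $K$ with $\ell\in\inte k^{-j}K$. For large $n$ we have $g_nK\subset\inte k^{-j}K$, so $\tau(g_n)\le-j$ by \eqref{eq_compare}.
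\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm_base}]
By de Rham's theorem there is a smooth function $f\colon\wM\to\RR$ with $f(gx)=f(x)-\tau(g)$ for all $g\in\Gamma$. We claim that, for some $T>0$,
\[
f(\varphi^{-T}x)<f(x)\qquad\text{for all }x\in\wM .
\]
Otherwise there are $x_n\in\wM$ and $t_n\to+\infty$ with $f(\varphi^{-t_n}x_n)\ge f(x_n)$. This inequality is unchanged when $x_n$ is translated by $\Gamma$. Passing to a subsequence, we may therefore assume that $x_n\to x$, and that $g_n\varphi^{-t_n}x_n\to w$ for suitable $g_n\in\Gamma$. By Lemma~\ref{lem_lines} and Proposition~\ref{prop_product}, the sequence $g_n$ collapses. Hence
\[
f(x_n)\le f(\varphi^{-t_n}x_n)=f(g_n\varphi^{-t_n}x_n)+\tau(g_n)\longrightarrow-\infty ,
\]
which is absurd. This proves the claim.

Let $X$ be the generator of the flow and put $F=\int_0^Tf\circ\varphi^{-t}\,dt$. The form $dF$ is $\Gamma$-invariant, and $dF(X)=f-f\circ\varphi^{-T}>0$. Summing its translates under the finite group $\pi_1(M)/\Gamma$ gives a closed $1$-form on $M$ which is positive on $X$. After adding a small closed form and rescaling, we may assume that its group of periods is $\ZZ$. It is then the differential of a fibration $M\to\RR/\ZZ$ with connected fibers, and this fibration increases along orbits at a rate bounded away from zero. Any fiber is a global section.
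\end{proof}

\begin{thebibliography}{BBGR}

\bibitem[Ba]{Ba} T.~Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems 15 (1995), 247--270.

\bibitem[BMq]{BMq} T.~Barbot and C.~Maquera, \emph{Transitivity of codimension one Anosov actions of $\RR^k$ on closed manifolds}, arXiv:0807.2367.

\bibitem[BBGR]{BBGR} T.~Barthelm\'e, C.~Bonatti, A.~Gogolev and F.~Rodriguez Hertz, \emph{Anomalous Anosov flows revisited}, Proc. London Math. Soc. 122 (2021), 93--117. Theorem numbers refer to arXiv:1712.07755 (December 2017).

\bibitem[BFM]{BFM} T.~Barthelm\'e, S.~Frankel and K.~Mann, \emph{Orbit equivalences of pseudo-Anosov flows}, arXiv:2211.10505.

\bibitem[BM]{BM} T.~Barthelm\'e and K.~Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[FG]{FG} F.~T.~Farrell and A.~Gogolev, \emph{On bundles that admit fiberwise hyperbolic dynamics}, Math. Ann. 364 (2016), 401--438.

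\bibitem[Fe1]{Fe1} S.~Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. 139 (1994), 79--115.

\bibitem[Fe2]{Fe2} S.~Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. 73 (1998), 259--297.

\bibitem[Fe3]{Fe3} S.~Fenley, \emph{Quasigeodesic pseudo-Anosov flows in hyperbolic 3-manifolds and connections with large scale geometry}, Adv. Math. 303 (2016), 192--278; arXiv:1405.4542.

\bibitem[FMP]{FMP} S.~Fenley, K.~Mann and R.~Potrie, \emph{Exotic codimension one Anosov flows}, arXiv:2605.25082.

\bibitem[Fr]{Fr} J.~Franks, \emph{Anosov diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[FW]{FW} J.~Franks and R.~Williams, \emph{Anomalous Anosov flows}, Global Theory of Dynamical Systems, Lecture Notes in Math. 819, Springer, 1980, 158--174.

\bibitem[Gh]{Gh} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

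\bibitem[HH]{HH} G.~Hector and U.~Hirsch, \emph{Introduction to the geometry of foliations, Part A}, Vieweg, 1981.

\bibitem[KH]{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem[Ma]{Ma} A.~Manning, \emph{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974), 422--429.

\bibitem[Na]{Na} A.~Navas, \emph{Groups of circle diffeomorphisms}, Univ. of Chicago Press, 2011.

\bibitem[Ne]{Ne} S.~Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. 92 (1970), 761--770.

\bibitem[PZ]{PZ} N.~Paulet and D.~Zhang, \emph{An obstruction to fiberwise Anosov flows over 3-dimensional Anosov flows}, arXiv:2601.18487.

\bibitem[Sc]{Sc} S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

\bibitem[Ti]{Ti} D.~Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970), 153--154.

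\bibitem[To]{To} P.~Tomter, \emph{Anosov flows on infra-homogeneous spaces}, Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 299--327.

\bibitem[Ve]{Ve} A.~Verjovsky, \emph{Codimension one Anosov flows}, Bol. Soc. Mat. Mexicana 19 (1974), 49--77.

\bibitem[Zh]{Zh} D.~Zhang, \emph{Tomter's example revisited}, arXiv:2608.11097.

\end{thebibliography}

\end{document}
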